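\documentclass[12pt]{amsart}

\usepackage[top=1in,bottom=1in,left=1in,right=1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ts}{^{\otimes2}}
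\newcommand{\rise}[2]{#1^{\overline{#2}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}

\title[The worst case of the finite free central limit theorem]
{Laguerre polynomials and the worst case of the finite free central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Normalized finite free convolution powers of a real-rooted polynomial of degree $n$ converge to the Hermite polynomial. We determine how slow this convergence can be, jointly in $n$ and the number $N$ of summands. For every $n$ and $N$, the smallest possible discriminant is that of a Laguerre polynomial. The largest possible Euclidean distance to the Hermite roots is asymptotic to $\frac13\sqrt{n(n-1)(n-2)/N}$ as $N/n\to\infty$, uniformly in $n$. This answers a question of Hashemi and Hyun on the number of self-convolutions needed to come within a given distance of the Hermite roots. We also obtain a degree-free Wasserstein bound for non-identical summands. The proofs rest on a sum-of-squares formula for the Bezoutian of a finite free convolution.
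\end{abstract}

\maketitle

\section{Introduction and main results}

Walsh \cite{walsh} introduced a convolution of polynomials of degree $n$ that preserves real-rootedness. Marcus, Spielman and Srivastava \cite{MSS} identified it with the expected characteristic polynomial of a sum of randomly rotated matrices, and it is now called the \emph{finite free additive convolution}. Marcus \cite{marcus} proved a central limit theorem for this operation, in which the Hermite polynomial takes the place of the Gaussian law; see also \cite{AP18}. Arizmendi and Perales \cite{AP20} showed that the error after $N$ summands is $O(N^{-1/2})$ in the L\'evy distance, with a constant depending on the degree.

The dependence on the degree has remained open. Hashemi and Hyun \cite[Section~8]{HH} asked about it in the following form. Start from simple real roots with mean zero and variance $n-1$. Convolve the polynomial with itself, dilate the roots by $1/\sqrt2$, and repeat. What are the sharp bounds, in terms of $n\ge3$ and $\delta>0$, on the number of steps needed to bring \emph{every} such configuration within Euclidean distance $\delta$ of the Hermite roots?

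We answer this question up to an absolute additive constant for all $n$ and $\delta$, and up to rounding when $\delta/n$ is small. The answer comes from identifying the slowest polynomial, which is the one with $n-1$ equal roots.

\subsection{The finite free central limit theorem}

Throughout, $n\ge3$, $\partial=\mathrm d/\mathrm dx$, and $(a)_k=a(a-1)\cdots(a-k+1)$. Let $\cP_\nu$ be the space of real polynomials of degree at most $\nu$. Each $u\in\cP_\nu$ equals $A(\partial)x^\nu$ for a power series $A$ that is unique modulo $z^{\nu+1}$, and the convolution is defined by
\[
u\boxplus_\nu v:=A(\partial)v,\qquad v\in\cP_\nu .
\]
It is bilinear, commutative and associative. We abbreviate $\boxplus=\boxplus_n$.

Let $\cR_n$ be the set of monic real-rooted polynomials of degree $n$ whose roots sum to zero. It is closed under $\boxplus$ by Walsh's theorem. For $p\in\cR_n$, let $\lambda(p)\in\R^n$ be the vector of roots in increasing order, and set
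\[
s_k(p):=\sum_{i=1}^n\lambda_i(p)^k,\qquad
\sigma^2(p):=\frac{s_2(p)}{n(n-1)},\qquad
\Disc(p):=\prod_{i<l}\bigl(\lambda_l(p)-\lambda_i(p)\bigr)^2 .
\]
The quantity $\sigma^2$ is additive under $\boxplus$, and the roots have variance $n-1$ exactly when $\sigma^2=1$. The limit in the central limit theorem is the Hermite polynomial $\He_n=e^{-\partial^2/2}x^n$, with $\sigma^2(\He_n)=1$. We write $h=\lambda(\He_n)$.

The extremal summand will be
\[
\ell_\sigma(x):=(x+\sigma)^{n-1}\bigl(x-(n-1)\sigma\bigr)\in\cR_n,\qquad \sigma^2(\ell_\sigma)=\sigma^2 .
\]
Its $N$-fold convolution $\ell_\sigma^{\boxplus N}$ is the Laguerre polynomial $L_n^{(N-n)}$, up to normalization and an affine change of variable.

\subsection{Main results}

The logarithm of the discriminant is the finite free entropy, up to a factor, and $\He_n$ maximizes it among polynomials with $\sigma^2=1$ \cite[Section~6.7]{szego}. Our first result is the opposite bound for convolutions. Let $e_k$ denote the $k$th elementary symmetric polynomial.

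\begin{theorem}\label{thm:disc}
Let $p_1,\dots,p_N\in\cR_n$ and $\sigma_a^2=\sigma^2(p_a)$. Then
\begin{equation}\label{eq:disc}
\Disc(p_1\boxplus\cdots\boxplus p_N)\ge\Disc(\He_n)\prod_{k=1}^{n-1}k!\,e_k(\sigma_1^2,\dots,\sigma_N^2).
\end{equation}
Equality holds when $p_1=\cdots=p_N=\ell_\sigma$.
\end{theorem}

In particular, the worst entropy deficit in the central limit theorem is known exactly: for $N\ge n-1$,
\[
\max_{p\in\cR_n,\ \sigma^2(p)=1/N}\ \log\frac{\Disc(\He_n)}{\Disc(p^{\boxplus N})}
=-\sum_{k=1}^{n-1}\log\frac{(N)_k}{N^k}.
\]
This is asymptotic to $(n)_3/(6N)$ as $N/n\to\infty$. For $N<n-1$ the deficit can be infinite.

We next compare the roots themselves. Here and below, $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}\label{thm:W2}
Let $p_1,\dots,p_N\in\cR_n$ satisfy $\sum_a\sigma^2(p_a)=1$. Then
\[
\bigl\|\lambda(p_1\boxplus\cdots\boxplus p_N)-h\bigr\|^2\le\frac1n\sum_{a=1}^Ns_4(p_a).
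\]
\end{theorem}

If all roots are divided by $\sqrt{n-1}$, so that the limit has variance one, the degree disappears from this bound. The squared quadratic Wasserstein distance between the two empirical root measures is then at most the sum of the fourth moments of the summands.

For the worst case, define
\[
d_n(N):=\max\bigl\{\|\lambda(p^{\boxplus N})-h\|:\ p\in\cR_n,\ \sigma^2(p)=1/N\bigr\}.
\]
Both vectors lie on the sphere of radius $\sqrt{(n)_2}$. So we can write
\[
d_n(N)=2\sqrt{(n)_2}\,\sin\bigl(\theta_n(N)/2\bigr),
\]
where $\theta_n(N)$ is the largest possible angle between them.

\begin{theorem}\label{thm:worst}
\begin{enumerate}[(i)]
\item For all $n\ge3$ and $N\ge1$, we have $\theta_n(N)<\pi/2$ and
\[
\frac1{128}\sqrt{\frac nN}\le\tan\theta_n(N)\le7\sqrt{\frac nN}.
\]
\item For $N\ge n\ge3$, with an absolute implied constant,
\[
d_n(N)=\frac13\sqrt{\frac{n(n-1)(n-2)}N}\,\Bigl(1+O\bigl((n/N)^{1/4}\bigr)\Bigr).
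\]
The same formula holds for $\|\lambda(\ell_\sigma^{\boxplus N})-h\|$ with $\sigma=N^{-1/2}$.
\end{enumerate}
\end{theorem}

After $m$ steps of the procedure of Hashemi and Hyun one has a normalized $2^m$-fold convolution. Simple configurations are dense and ordered roots are continuous, so the number they ask for is
\[
m(n,\delta):=\min\{m\ge0: d_n(2^m)\le\delta\}.
\]
By Theorem~\ref{thm:worst}(i), it is zero when $\delta\ge\sqrt{2(n)_2}$. The remaining range is covered by the next statement.

\begin{corollary}\label{cor:steps}
Let $n\ge3$ and $\delta=2\sqrt{(n)_2}\sin(\vartheta/2)$ with $0<\vartheta<\pi/2$. Then
\[
\bigl|\,m(n,\delta)-\max\{0,\log_2(n\cot^2\vartheta)\}\,\bigr|\le14 .
\]
Moreover, there are absolute constants $c,C>0$ such that, for $\delta\le cn$,
\[
\left\lceil\log_2\frac{(n)_3}{9\delta^2}-C\sqrt{\frac\delta n}\,\right\rceil
\le m(n,\delta)\le
\left\lceil\log_2\frac{(n)_3}{9\delta^2}+C\sqrt{\frac\delta n}\,\right\rceil .
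\]
\end{corollary}

Thus $m(n,\delta)=3\log_2n+2\log_2(1/\delta)+O(1)$ for $\delta\le n$. The worst-case distance stays of order $n$ for the first $\log_2n$ steps, and then decreases by a factor close to $\sqrt2$ at each step.

\begin{remark}
For the discriminant, $\ell_\sigma$ is exactly extremal. For the Euclidean distance we prove only that it is asymptotically extremal.
\end{remark}

All the upper bounds on the error come from lower bounds on the Bezoutian of $f$ and $f'$, where $f$ is the convolution. Its determinant is the discriminant of $f$, and its inverse measures the speed of the roots when $f$ is perturbed. Proposition~\ref{prop:sos} writes this form as an explicit sum of squares built from the summands. Keeping the first two terms leads to Proposition~\ref{prop:Nfold}, from which Theorem~\ref{thm:disc} is read off. The other two theorems follow by integrating the speed of the roots along a heat-flow interpolation between $\He_n$ and $f$.

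\subsection{Related work}

The entropy power inequality for $\boxplus$ was proved by Garza-Vargas, Srivastava and Stier \cite{GVS}, and its equality cases were found in \cite{GVS,HH}. It bounds the discriminant of a convolution from below by those of the summands. It gives no information when every summand has a multiple root, whereas \eqref{eq:disc} involves only the variances. The same authors showed that the Jacobian of the map $\lambda(f)\mapsto\lambda(p\boxplus f)$ is doubly stochastic. The contraction \eqref{eq:contraction} below is a consequence of their result, and Lemma~\ref{lem:twoterm} strengthens it by a second positive term. The linearization of the convolution at the Hermite roots was studied by Hashemi \cite{hashemi}. Estimates at that point do not see the initial $\log_2n$ steps in Corollary~\ref{cor:steps}.

In free probability, Berry--Esseen bounds are due to Chistyakov and G\"otze \cite{CG}, among others; Maejima and Sakuma \cite{MS} recently obtained the classical form of the bound for non-identical summands. The proof of Theorem~\ref{thm:W2} follows the Stein discrepancy method of Ledoux, Nourdin and Peccati \cite{LNP}, which was carried over to free probability by Fathi and Nelson \cite{FN} and C\'ebron \cite{cebron}. The weights $(\alpha_i-\alpha_l)^2$ in that proof are a discrete version of the explicit free Stein kernel of C\'ebron, Fathi and Mai \cite{CFM}. At finite degree, Proposition~\ref{prop:sos} replaces the use of freeness in those papers. The use of Bezoutians to study real roots goes back to Hermite; see \cite{KN}.

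\subsection*{Outline}
Section~\ref{sec:prelim} collects elementary facts. The sum-of-squares formula is established in Section~\ref{sec:sos}, using a summation identity proved in Appendix~\ref{sec:sum}. The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminary background}\label{sec:prelim}

For a monic polynomial $p$ with roots $\alpha_1,\dots,\alpha_\nu$ and a set $I$ of indices, put $p_I=p/\prod_{i\in I}(x-\alpha_i)$. We write $p_i$ and $p_{il}$ when $I$ has one or two elements. When several summands $p_1,\dots,p_N$ are present, we write $(p_a)_I$.

\subsection{Cumulants}

For $p\in\cR_n$ with root vector $\alpha$, we have $p=\hat p(\partial)x^n$, where
\[
\hat p(z):=\sum_{k=0}^n(-1)^k\frac{e_k(\alpha)}{(n)_k}z^k .
\]
Write $\log\hat p(z)=\sum_{j\ge2}c_j(p)z^j$. For $j\le n$ the coefficients $c_j$ are additive under $\boxplus$; they are multiples of the finite free cumulants of \cite{AP18}. Newton's identities give, with $\sigma=\sigma(p)$,
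\begin{equation}\label{eq:moments}
c_2=-\frac{\sigma^2}2,\qquad s_3=-3(n)_3c_3,\qquad s_4=(n)_2(2n-3)\sigma^4-4(n)_4c_4 .
\end{equation}

\begin{lemma}\label{lem:cumulants}
For $p\in\cR_n$, we have $|c_3(p)|\le\sigma^3/3$ and $|c_j(p)|\le(6\sigma)^j$ for all $j\ge2$.
\end{lemma}

\begin{proof}
The cubic $\hat p(\partial)x^3=x^3-3\sigma^2x+6c_3$ is a multiple of $p^{(n-3)}$, so it is real-rooted. Its discriminant is therefore nonnegative, which is the first bound.

For the second bound, assume $\sigma>0$. Since $|1+w|^2\le\exp(2\operatorname{Re}w+|w|^2)$ and $s_1=0$, we have $|\prod_i(1+\alpha_iz)|\le\exp(s_2|z|^2/2)$. Cauchy's estimate on $|z|^2=k/s_2$ gives $|e_k(\alpha)|\le(es_2/k)^{k/2}\le(n\sigma)^k$ for $k\ge3$. Also $|e_2(\alpha)|=s_2/2\le(n\sigma)^2$. As $(n)_k\ge(n/e)^k$, the $k$th coefficient of $\hat p$ has modulus at most $(e\sigma)^k$. On the disc $|z|\le1/(2e\sigma)$ we get $|\hat p-1|\le1/2$, and hence $|\log\hat p|\le1$. A second application of Cauchy's estimate finishes the proof.
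\end{proof}

For $\sigma>0$, define the polynomial
\[
K_p(z):=-\frac{\hat p\,'(z)}{\sigma^2z},\qquad K_p(0)=1 .
\]
For $p=x^n$ put $K_p=1$. We have $\sum_i\alpha_ip_i=xp'-np$ and $(x\partial-n)\partial^kx^n=-k\,\partial^kx^n$. Together with $p_i-p_l=(\alpha_i-\alpha_l)p_{il}$ and $s_1=0$, these give
\begin{equation}\label{eq:K}
\frac1n\sum_{i<l}(\alpha_i-\alpha_l)^2p_{il}=\sum_i\alpha_ip_i=\sigma^2K_p(\partial)\,\partial^2x^n .
\end{equation}
In particular, $\sum_{i<l}(\alpha_i-\alpha_l)^2=n(n)_2\sigma^2$.

\subsection{Hermite and Laguerre polynomials}

Let $H_\tau=e^{-\tau\partial^2/2}x^n$, so that $\lambda(H_\tau)=\sqrt\tau\,h$ and $\sigma^2(H_\tau)=\tau$. The operators $\hat H_\tau(\partial)$ and $K_{H_\tau}(\partial)$ agree on $\cP_{n-2}$. We use the classical facts \cite[Sections~5.5, 6.7, 6.71]{szego}
\begin{equation}\label{eq:hermite}
h_i=\sum_{l\ne i}\frac2{h_i-h_l},\qquad |h_i|\le2\sqrt n,\qquad \Disc(\He_n)=\prod_{i=1}^ni^i=\prod_{k=0}^{n-1}(n)_{k+1}.
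\end{equation}

Since $\ell_\sigma=e^{\sigma\partial}(1-\sigma\partial)x^n$, we have $c_3(\ell_\sigma)=-\sigma^3/3$. The roots of $\ell_\sigma^{\boxplus N}$ are $\sigma(y_i-N)$, where the $y_i$ are the roots of
\[
(1-\partial)^Nx^n=(-1)^nn!\,L_n^{(N-n)}(x).
\]
They are nonnegative and sum to $nN$. By \cite[Section~6.71]{szego},
\begin{equation}\label{eq:lagdisc}
\prod_{i<l}(y_i-y_l)^2=\prod_{i=1}^ni^i(i+N-n)^{i-1}=\Disc(\He_n)\prod_{k=1}^{n-1}(N)_k .
\end{equation}
For $N\ge n$, the $y_i$ are the eigenvalues of the Jacobi matrix with diagonal entries $2k+1+N-n$, $0\le k<n$, and off-diagonal entries $\sqrt{k(k+N-n)}$, $1\le k<n$. Gershgorin's theorem gives
\begin{equation}\label{eq:lagmax}
\max_iy_i\le N+n+2\sqrt{nN}.
\end{equation}

\subsection{Bezoutians and root velocities}\label{sec:bezout}

Let $\cS_\nu$ be the space of symmetric real polynomials $F(x,y)$ of degree at most $\nu$ in each variable. Write $u\ts=u(x)u(y)$ for $u\in\cP_\nu$, and $A\ts$ for a linear operator $A$ applied in both variables. We write $F\succeq G$ if the coefficient matrix of $F-G$ is positive semidefinite, or equivalently if $F-G$ is a sum of terms $u\ts$. Every $A\ts$ preserves this order.

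Let $u$ be a random element of $\cP_\nu$ and let $X$ be a centered random variable with $\E X^2>0$, both taking finitely many values. Bessel's inequality, applied to each linear functional of $u$, gives
\begin{equation}\label{eq:bessel}
\E\,u\ts\succeq(\E u)\ts+\frac{(\E[Xu])\ts}{\E X^2}.
\end{equation}
We will often keep only one of the two terms on the right.

Define
\[
\cD F:=\frac{\partial_yF-\partial_xF}{x-y},\qquad \cT_\nu:=\nu\cD-\partial_x\partial_y .
\]
If $f$ is monic of degree $\nu$ with roots $\alpha_i$, then partial fractions give
\begin{equation}\label{eq:DT}
\cD f\ts=\sum_if_i\ts,\qquad
\cT_\nu f\ts=\sum_{i<l}(f_i-f_l)\ts=\sum_{i<l}(\alpha_i-\alpha_l)^2f_{il}\ts .
\end{equation}
Thus $\cD f\ts$ is the Bezoutian of $f$ and $f'$. For $f\in\cR_n$, the $n\times n$ matrix of coefficients of $f_1,\dots,f_n$ has determinant $\pm\prod_{i<l}(\alpha_i-\alpha_l)$. Hence the coefficient matrix of $\cD f\ts$ has determinant $\Disc(f)$, and it is positive definite exactly when the roots are simple.

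For $f\in\cR_n$ with simple roots and $u\in\cP_{n-1}$, set
\[
\|u\|_f^2:=\sum_{i=1}^n\Bigl(\frac{u(\alpha_i)}{f'(\alpha_i)}\Bigr)^2 .
\]
The ratios in this sum are the coordinates of $u$ in the basis $(f_i)$. Therefore, for $B\ge0$,
\begin{equation}\label{eq:dual}
\|u\|_f\le B\quad\Longleftrightarrow\quad u\ts\preceq B^2\,\cD f\ts .
\end{equation}
Along a differentiable path $(f_t)$ in $\cR_n$ with simple roots, implicit differentiation gives
\begin{equation}\label{eq:speed}
\Bigl\|\frac{\mathrm d}{\mathrm dt}\lambda(f_t)\Bigr\|=\|\partial_tf_t\|_{f_t}.
\end{equation}
The Christoffel--Darboux formula reads $\cD\,\He_n\ts=\sum_{j=1}^n(\partial^j\He_n)\ts/(n)_j$. After scaling, it yields
\begin{equation}\label{eq:hermnorm}
\|\partial^jH_\tau\|_{H_\tau}^2=(n)_j\,\tau^{-(j-1)},\qquad j\ge1,\ \tau>0.
\end{equation}

\section{A sum-of-squares formula}\label{sec:sos}

Let $*_\nu$ be the bilinear product on $\cS_\nu$ obtained by applying $\boxplus_\nu$ in each variable. Thus $u\ts*_\nu v\ts=(u\boxplus_\nu v)\ts$. It follows that $F*_\nu G\succeq0$ whenever $F,G\succeq0$, and that
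\begin{equation}\label{eq:act}
\bigl(A(\partial)x^\nu\bigr)\ts*_\nu G=A(\partial)\ts G .
\end{equation}
Write $\rise ab=a(a+1)\cdots(a+b-1)$ for the rising factorial.

\begin{proposition}\label{prop:sos}
Let $1\le j\le n$ and $\nu=n-j$. For $0\le b\le\nu/2$, put $\cT^{[b]}=\cT_{\nu-2b+2}\cdots\cT_{\nu-2}\cT_\nu$, with $\cT^{[0]}$ the identity, and
\[
\kappa_b:=\frac{\rise jb}{b!\,(n)_b\,(\nu)_{2b}\,(\nu-b+1)_b}>0 .
\]
Then $\cT^{[b]}\cD^j$ maps $\cS_n$ into $\cS_{\nu-2b}$, and for all $F,G\in\cS_n$,
\begin{equation}\label{eq:sos}
\cD^j(F*_nG)=\frac1{(n)_j}\sum_{0\le b\le\nu/2}\kappa_b\,\bigl(\cT^{[b]}\cD^jF\bigr)*_{\nu-2b}\bigl(\cT^{[b]}\cD^jG\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $S=\partial_x+\partial_y$. Every element of $\cS_n$ is obtained from $(xy)^n$ by applying a symmetric polynomial in $\partial_x,\partial_y$, that is, a polynomial in $S$ and $\partial_x\partial_y$. So $\cS_n$ is spanned by the polynomials $S^r(xy)^{n-k}$, with $r\ge0$ and $0\le k\le n$. The operator $S$ commutes with $\cD$ and with every $\cT_\mu$, and $(SF)*_\mu G=S(F*_\mu G)=F*_\mu(SG)$. It therefore suffices to treat $F=(xy)^{n-k}$ and $G=(xy)^{n-l}$.

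From $\cD(xy)^r=r(xy)^{r-1}$ and $\cT_\mu(xy)^r=r(\mu-r)(xy)^{r-1}$ we obtain
\[
\cT^{[b]}\cD^j(xy)^{n-k}=(n-k)_j\,(k)_b\,(\nu-k)_b\,(xy)^{(\nu-2b)-(k-b)} .
\]
This vanishes unless $b\le k\le\nu-b$, which proves the mapping property. We also have
\[
(xy)^{\mu-k}*_\mu(xy)^{\mu-l}=\Bigl(\frac{(\mu)_{k+l}}{(\mu)_k(\mu)_l}\Bigr)^2(xy)^{\mu-k-l},
\]
which is zero if $k+l>\mu$. Hence both sides of \eqref{eq:sos} vanish when $k+l>\nu$.

Let $k+l\le\nu$. Both sides are then multiples of $(xy)^{\nu-k-l}$. We use
\[
(n-k)_j=\frac{(n)_j(\nu)_k}{(n)_k},\qquad
(\nu-k)_b=\frac{(\nu)_{k+b}}{(\nu)_k},\qquad
(\nu-2b)_r=\frac{(\nu)_{2b+r}}{(\nu)_{2b}} .
\]
The coefficients on the left and on the right are, respectively,
\[
\frac{(n)_j(n)_{k+l}(\nu)_{k+l}}{(n)_k^2(n)_l^2}
\qquad\text{and}\qquad
\frac{(n)_j(\nu)_{k+l}^2}{(n)_k(n)_l}\sum_{b=0}^{\min(k,l)}\kappa_b\frac{(\nu)_{2b}^2(k)_b(l)_b}{(\nu)_{k+b}(\nu)_{l+b}} .
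\]
They are equal by Lemma~\ref{lem:sum}.
\end{proof}

For $f\in\cR_n$, let $I$ be a uniformly random $j$-element subset of $\{1,\dots,n\}$. By \eqref{eq:DT},
\[
\cE_j(f):=\frac{\cD^jf\ts}{(n)_j}=\E\,f_I\ts,\qquad\text{while}\qquad \E f_I=\frac{\partial^jf}{(n)_j}=\hat f(\partial)x^{n-j}.
\]
Since the roots are real, repeated use of \eqref{eq:DT} shows that $\cT^{[b]}\cE_j(f)\succeq0$ for every $b$. So, for $p,f\in\cR_n$, every term of \eqref{eq:sos} with $F=p\ts$ and $G=f\ts$ is positive semidefinite. Keeping $b=0$ and $b=1$ gives
\begin{equation}\label{eq:twoterms}
\cE_j(p\boxplus f)\succeq\cE_j(p)*_\nu\cE_j(f)+\frac j{n\nu(\nu)_2}\,\cT_\nu\cE_j(p)*_{\nu-2}\cT_\nu\cE_j(f),
\end{equation}
where the last term is omitted if $\nu\le1$.

\begin{lemma}\label{lem:twoterm}
For $p,f\in\cR_n$ and $1\le j\le n$,
\begin{equation}\label{eq:key}
\cD^j(p\boxplus f)\ts\succeq\hat p(\partial)\ts\,\cD^jf\ts+j\,\sigma^2(p)\,K_p(\partial)\ts\,\cD^{j+1}f\ts .
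\end{equation}
\end{lemma}

\begin{proof}
If $j=n$, both sides equal $n!$. If $p=x^n$, there is nothing to prove. So assume $\nu=n-j\ge1$ and $\sigma=\sigma(p)>0$. Let $\alpha=\lambda(p)$ and $K=K_p(\partial)$. We bound the two terms of \eqref{eq:twoterms} separately.

The variable $X=\sum_{i\in I}\alpha_i$ is centered, with $\E X^2=j\nu\sigma^2$. Conditioning on $i\in I$ and using \eqref{eq:K},
\[
\E[Xp_I]=\frac jn\sum_i\alpha_i\frac{\partial^{j-1}p_i}{(n-1)_{j-1}}=j\sigma^2K\partial x^\nu .
\]
By \eqref{eq:bessel}, $\cE_j(p)\succeq(\hat p(\partial)x^\nu)\ts+(j\sigma^2/\nu)(K\partial x^\nu)\ts$. Hence, by \eqref{eq:act},
\begin{equation}\label{eq:first}
\cE_j(p)*_\nu\cE_j(f)\succeq\hat p(\partial)\ts\cE_j(f)+\frac{j\sigma^2}\nu K\ts\,\partial_x\partial_y\,\cE_j(f).
\end{equation}

Now let $\nu\ge2$. A given pair $\{i,l\}$ avoids $I$ with probability $(\nu)_2/(n)_2$. So \eqref{eq:DT} gives
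\[
\cT_\nu\cE_j(p)=\frac{(\nu)_2}{(n)_2}\sum_{i<l}(\alpha_i-\alpha_l)^2\,\E\bigl[p_{I\cup\{i,l\}}\ts\bigm| i,l\notin I\bigr].
\]
This is a mixture of terms $u\ts$ with total weight $n(\nu)_2\sigma^2$. The conditional mean of $p_{I\cup\{i,l\}}$ is $\partial^jp_{il}/(n-2)_j$, so by \eqref{eq:K} the weighted mean of $u$ is $Kx^{\nu-2}$. Thus \eqref{eq:bessel} gives $\cT_\nu\cE_j(p)\succeq n(\nu)_2\sigma^2(Kx^{\nu-2})\ts$. The last term of \eqref{eq:twoterms} therefore dominates
\begin{equation}\label{eq:second}
\frac{j\sigma^2}\nu K\ts\,\cT_\nu\cE_j(f).
\end{equation}
If $\nu=1$, then \eqref{eq:second} is zero by \eqref{eq:DT}, so no such term is needed.

Add \eqref{eq:first} and \eqref{eq:second}, use $\partial_x\partial_y+\cT_\nu=\nu\cD$, and multiply by $(n)_j$. The result is \eqref{eq:key}.
\end{proof}

Take $j=1$ and keep only the first term of \eqref{eq:key}. If $f$ has simple roots, we see that so does $p\boxplus f$, and by \eqref{eq:dual},
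\begin{equation}\label{eq:contraction}
\|\hat p(\partial)u\|_{p\boxplus f}\le\|u\|_f,\qquad u\in\cP_{n-1}.
\end{equation}
Keeping both terms and iterating gives the following bound.

\begin{proposition}\label{prop:Nfold}
Let $f=p_1\boxplus\cdots\boxplus p_N$ with $p_a\in\cR_n$ and $\sigma_a^2=\sigma^2(p_a)$. For $A\subseteq\{1,\dots,N\}$ with $|A|\le n-1$, define
\[
\varphi_A:=\prod_{a\in A}K_{p_a}(\partial)\prod_{a\notin A}\hat p_a(\partial)\;x^{n-1-|A|}.
\]
Then $\varphi_A$ is monic of degree $n-1-|A|$, and
\[
\cD f\ts\succeq\sum_{|A|\le n-1}|A|!\,(n)_{|A|+1}\Bigl(\prod_{a\in A}\sigma_a^2\Bigr)\varphi_A\ts .
\]
\end{proposition}

\begin{proof}
Start with $j=1$ and remove the summands one at a time using \eqref{eq:key}, until only $x^n$ is left. Let $A$ be the set of summands for which the second term is chosen. Each such choice contributes a factor $j\sigma_a^2$ and raises $j$ by one, so the total factor is $|A|!\prod_{a\in A}\sigma_a^2$. At the end, $\cD^{|A|+1}(xy)^n=(n)_{|A|+1}(x^{n-1-|A|})\ts$, which is zero if $|A|\ge n$. Each $\varphi_A$ is monic because $K_{p_a}(0)=\hat p_a(0)=1$.
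\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:disc}}

Let $e_k=e_k(\sigma_1^2,\dots,\sigma_N^2)$. We may assume that $e_k>0$ for all $k\le n-1$, since otherwise the right side of \eqref{eq:disc} is zero. Let $\psi_k$ be the average of the $\varphi_A$ over $|A|=k$, with weights proportional to $\prod_{a\in A}\sigma_a^2$. It is monic of degree $n-1-k$. Proposition~\ref{prop:Nfold} and \eqref{eq:bessel} give
\[
\cD f\ts\succeq\sum_{k=0}^{n-1}k!\,(n)_{k+1}\,e_k\,\psi_k\ts .
\]
The coefficient matrix of $\psi_0,\dots,\psi_{n-1}$ is triangular with unit diagonal, and the determinant is monotone on positive semidefinite matrices. Hence
\[
\Disc(f)\ge\prod_{k=0}^{n-1}k!\,(n)_{k+1}\,e_k ,
\]
which is \eqref{eq:disc} by \eqref{eq:hermite}. If every $p_a$ equals $\ell_\sigma$, then $k!\,e_k=(N)_k\sigma^{2k}$, and equality follows from \eqref{eq:lagdisc}. \qed

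\subsection{Proof of Theorem \ref{thm:W2}}

Let $p^{[t]}$ be the polynomial with root vector $\sqrt t\,\lambda(p)$. For $0\le t\le1$, put
\begin{equation}\label{eq:path}
g_t:=p_1^{[t]}\boxplus\cdots\boxplus p_N^{[t]},\qquad f_t:=g_t\boxplus H_{1-t}.
\end{equation}
This path runs from $f_0=\He_n$ to $f_1=p_1\boxplus\cdots\boxplus p_N$. Its roots are continuous on $[0,1]$ and simple for $t<1$. By \eqref{eq:speed}, the theorem follows by integrating the next estimate over $(0,1)$.

\begin{lemma}\label{lem:velocity}
For $0<t<1$,
\[
\|\partial_tf_t\|_{f_t}\le\frac1{2\sqrt{1-t}}\Bigl(\frac1n\sum_{a=1}^Ns_4(p_a)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_N$ be independent uniformly random pairs in $\{1,\dots,n\}$. If $I_a=\{i,l\}$, set
\[
W_a:=\frac{(\lambda_i(p_a)-\lambda_l(p_a))^2}{2n}-\sigma^2(p_a).
\]
The $W_a$ are independent and centered. Let $W=\sum_aW_a$ and
\[
Z:=\hat H_{1-t}(\partial)\Bigl[(p_1^{[t]})_{I_1}\boxplus_{n-2}\cdots\boxplus_{n-2}(p_N^{[t]})_{I_N}\Bigr].
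\]
Averaging over $I_b$ turns the $b$th factor into the operator $\hat q(\partial)$ with $q=p_b^{[t]}$. In particular, $\binom n2\E Z=\partial^2f_t/2$.

For $p\in\cR_n$ with root vector $\alpha$, the first identity in \eqref{eq:K} gives
\[
\partial_tp^{[t]}=-\sum_{i<l}\frac{(\alpha_i-\alpha_l)^2}{2n}\,(p^{[t]})_{il}.
\]
Also $\partial_tH_{1-t}=\partial^2H_{1-t}/2$. Since $\boxplus$ is bilinear and $\sum_a\sigma^2(p_a)=1$, we conclude that
\[
\partial_tf_t=-\binom n2\,\E[WZ].
\]

By independence and repeated use of the first term of \eqref{eq:twoterms} with $j=2$,
\[
\E Z\ts=\hat H_{1-t}(\partial)\ts\Bigl[\cE_2(p_1^{[t]})*_{n-2}\cdots*_{n-2}\cE_2(p_N^{[t]})\Bigr]\preceq\hat H_{1-t}(\partial)\ts\cE_2(g_t).
\]
Next apply Lemma~\ref{lem:twoterm} to $H_{1-t}$ and $g_t$ with $j=1$, keeping only the second term. This gives
\[
\cD f_t\ts\succeq(1-t)(n)_2\,\hat H_{1-t}(\partial)\ts\cE_2(g_t)\succeq(1-t)(n)_2\,\E Z\ts .
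\]
Since $(\E[WZ])\ts\preceq\E W^2\cdot\E Z\ts$, we obtain from \eqref{eq:dual} that
\[
\|\partial_tf_t\|_{f_t}^2\le\frac{(n)_2}{4(1-t)}\sum_a\Var W_a .
\]
Finally, $\sum_{i<l}(\alpha_i-\alpha_l)^4=ns_4+3s_2^2$ and $s_2^2\le ns_4$ for every $p\in\cR_n$. So
\[
(n)_2\Var W_a=\frac{s_4(p_a)}{2n}+\frac{(n-3)\,s_2(p_a)^2}{2n^2(n-1)}\le\frac{s_4(p_a)}n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:worst}}

Set
\[
\sigma=N^{-1/2},\qquad \eps=\sqrt{n/N},\qquad d_*=\tfrac13\,\sigma\sqrt{(n)_3}.
\]
Since $(n-1)(n-2)\ge2n^2/9$, we have $n\eps/7\le d_*\le n\eps/3$. If $\sigma^2(p)=1/N$, then $s_4(p)\le s_2(p)^2=(n)_2^2/N^2$. So Theorem~\ref{thm:W2} gives
\begin{equation}\label{eq:crude}
d_n(N)^2\le n(n-1)^2/N\le n^2\eps^2 .
\end{equation}
Normalized $kN$-fold convolutions are $N$-fold convolutions of the polynomials $p^{\boxplus k}$. Therefore
\begin{equation}\label{eq:mono}
d_n(kN)\le d_n(N),\qquad k=1,2,\dots.
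\end{equation}
We prove part (ii) first. All implied constants are absolute.

\begin{proof}[Lower bound in (ii)]
Let $N\ge n$, $\gamma=\lambda(\ell_\sigma^{\boxplus N})$, $u=\gamma-h$ and $d=\|u\|$. By \eqref{eq:moments},
\[
\sum_i\gamma_i^3=(n)_3\sigma,\qquad \sum_ih_i^3=0,\qquad \sum_i\bigl(h_i^2-(n-1)\bigr)^2=(n)_3 .
\]
By \eqref{eq:lagmax}, $\gamma_i\le(2+\eps)\sqrt n$, so $\gamma_i+2h_i\le7\sqrt n$. As $\sum_iu_i=0$,
\[
(n)_3\sigma=3\sum_i\bigl(h_i^2-(n-1)\bigr)u_i+\sum_i(\gamma_i+2h_i)u_i^2\le3\sqrt{(n)_3}\,d+7\sqrt n\,d^2 .
\]
If $d\le d_*$, bound $d^2$ by $dd_*$ and divide by $3\sqrt{(n)_3}$, to get $d_*\le d(1+7\eps/9)$. In either case,
\begin{equation}\label{eq:lower}
d_n(N)\ge d\ge\frac{d_*}{1+\eps},\qquad N\ge n .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Upper bound in (ii)]
By \eqref{eq:crude}, we may assume that $\eps$ is smaller than a suitable absolute constant. Fix $p\in\cR_n$ with $\sigma^2(p)=1/N$, and consider the path \eqref{eq:path} with every $p_a=p$. Write $\tau=1-t$. By Lemma~\ref{lem:velocity}, the part of the path with $\tau\le\eps$ has length at most
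\begin{equation}\label{eq:end}
\int_0^\eps\frac{n\eps}{2\sqrt\tau}\d\tau=n\eps^{3/2}=O(d_*\sqrt\eps).
\end{equation}
From now on, let $\eps\le\tau<1$, so that $\eps/\sqrt\tau\le\sqrt\eps$ is small.

Since $f_t=g_t\boxplus H_\tau$, \eqref{eq:contraction} and \eqref{eq:hermnorm} give
\begin{equation}\label{eq:derivs}
\|\partial^jf_t\|_{f_t}\le\sqrt{(n)_3}\;n^{(j-3)/2}\,\tau^{-(j-1)/2},\qquad j\ge3 .
\end{equation}
For $j=3$ we need a better bound. Write $f_t=q^{\boxplus N}$, where $q=p^{[t]}\boxplus H_{\tau/N}\in\cR_n$ has $\sigma(q)=\sigma$. In Proposition~\ref{prop:Nfold}, all sets with $|A|=2$ give the same polynomial $\varphi$. Keeping only these terms, we get $\cD f_t\ts\succeq(1-1/N)(n)_3\,\varphi\ts$, and so
\[
\|(n)_3\varphi\|_{f_t}\le\sqrt{(n)_3}\,(1-1/N)^{-1/2}.
\]
By definition, $(n)_3\varphi=(K_q/\hat q)^2(\partial)\,\partial^3f_t$, and
\[
\frac{K_q(z)}{\hat q(z)}=1-\frac1{\sigma^2}\sum_{j\ge3}j\,c_j(q)\,z^{j-2}.
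\]
By Lemma~\ref{lem:cumulants}, $(K_q/\hat q)^2=1+\sum_{r\ge1}b_rz^r$ with $|b_r|\le(C_1\sigma)^r$ for an absolute constant $C_1$. Using \eqref{eq:derivs}, $\sigma\sqrt n=\eps$ and $1/N\le\eps^2$, we obtain
\begin{equation}\label{eq:third}
\begin{split}
\|\partial^3f_t\|_{f_t}&\le\sqrt{(n)_3}\Bigl((1-1/N)^{-1/2}+\sum_{r\ge1}(C_1\eps)^r\tau^{-1-r/2}\Bigr)\\
&=\sqrt{(n)_3}\,\bigl(1+O(\eps\tau^{-3/2})\bigr).
\end{split}
\end{equation}

By additivity of the coefficients $c_j$,
\[
f_t=\exp\Bigl(-\frac{\partial^2}2+N\sum_{j=3}^nc_j(p)\,t^{j/2}\partial^j\Bigr)x^n,
\qquad\text{so}\qquad
\partial_tf_t=N\sum_{j=3}^n\frac j2\,c_j(p)\,t^{j/2-1}\,\partial^jf_t .
\]
For $j=3$, use $N|c_3(p)|\le\sigma/3$ and \eqref{eq:third}. For $j\ge4$, use $N|c_j(p)|\le6^j\sigma^{j-2}$ and \eqref{eq:derivs}. This yields
\begin{align*}
\|\partial_tf_t\|_{f_t}
&\le\frac32\sqrt t\,d_*\bigl(1+O(\eps\tau^{-3/2})\bigr)+3d_*\sum_{j\ge4}\frac j2\,6^j\eps^{j-3}\tau^{-(j-1)/2}\\
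&=d_*\Bigl(\frac32\sqrt t+O(\eps\tau^{-3/2})\Bigr).
\end{align*}
The integral of the last expression over $\eps\le\tau<1$ is at most $d_*(1+O(\sqrt\eps))$. Together with \eqref{eq:speed} and \eqref{eq:end}, this proves $d_n(N)\le d_*(1+O(\sqrt\eps))$. In view of \eqref{eq:lower}, both assertions of (ii) follow.
\end{proof}

\begin{proof}[Upper bound in (i)]
Let $\gamma=\lambda(p^{\boxplus N})$ with $\sigma^2(p)=1/N$, and let $\theta$ be the angle between $\gamma$ and $h$. Write
\[
\gamma=\sum_{k=1}^{n-1}(\gamma_{k+1}-\gamma_k)\,\omega_k,\qquad (\omega_k)_i:=\mathbf 1_{\{i>k\}}-\frac{n-k}n .
\]
We have $\|\omega_k\|_1=2k(n-k)/n$, and by \eqref{eq:hermite},
\[
\langle\omega_k,h\rangle=\sum_{l\le k<i}\frac2{h_i-h_l}\ge\frac{2k(n-k)}{4\sqrt n}=\frac{\sqrt n}4\|\omega_k\|_1 .
\]
Hence $\langle\gamma,h\rangle\ge\sqrt n\,\|\gamma\|_1/4$. By \eqref{eq:moments} and additivity of $(n)_4c_4$,
\[
\sum_i\gamma_i^4\le(n)_2(2n-3)+Ns_4(p)\le(n)_2\,n\,(2+\eps^2).
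\]
H\"older's inequality gives $\|\gamma\|_1\ge(n)_2^{3/2}\bigl(\sum_i\gamma_i^4\bigr)^{-1/2}$. Therefore
\[
\cos\theta=\frac{\langle\gamma,h\rangle}{(n)_2}\ge\frac1{4\sqrt{2+\eps^2}}>0 .
\]
If $\eps\ge1$, this gives $\tan\theta\le4\sqrt3\,\eps\le7\eps$. If $\eps\le1$, then \eqref{eq:crude} gives $1-\cos\theta\le\eps^2/2$. So $\cos\theta\ge1/2$ and $\tan^2\theta\le8(1-\cos\theta)\le4\eps^2$.
\end{proof}

\begin{proof}[Lower bound in (i)]
If $N\ge n$, then \eqref{eq:lower} gives
\[
\tan\theta_n(N)\ge\frac{d_n(N)}{\sqrt{(n)_2}}\ge\frac{\sigma\sqrt{n-2}}6\ge\frac\eps{11}.
\]
If $n/64\le N<n$, choose $k$ with $n\le kN<2n$. By \eqref{eq:mono} and the previous case, $\tan\theta_n(N)\ge1/(11\sqrt2)\ge1/16\ge\eps/128$.

Finally, let $N<n/64$ and $\gamma=\lambda(\ell_\sigma^{\boxplus N})$. The numbers $\gamma_i+N\sigma$ are nonnegative and sum to $n\sqrt N$. Since $\sum_ih_i=0$ and $h_i\le2\sqrt n$,
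\[
\cos\theta_n(N)\le\frac{\langle\gamma,h\rangle}{(n)_2}\le\frac{2n^{3/2}\sqrt N}{n(n-1)}\le\frac3\eps\le\frac38 .
\]
Hence $\tan\theta_n(N)\ge\eps/4$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:steps}}

By \eqref{eq:mono}, $d_n(2^m)$ is nonincreasing in $m$. The inequality $d_n(2^m)\le\delta$ is equivalent to $\tan\theta_n(2^m)\le\tan\vartheta$. By Theorem~\ref{thm:worst}(i), it holds if $2^m\ge49\,n\cot^2\vartheta$, and it fails if $2^m<2^{-14}n\cot^2\vartheta$. This proves the first assertion.

For the second, let $N_*=(n)_3/(9\delta^2)$. The ratio $n/N_*$ is comparable to $(\delta/n)^2$. If $\delta/n$ is small enough, Theorem~\ref{thm:worst}(ii) gives
\[
d_n(N)=\delta\sqrt{N_*/N}\,\bigl(1+O(\sqrt{\delta/n})\bigr)\qquad\text{for }N_*/4\le N\le4N_* .
\]
Choose $C$ large, and then $c$ small enough that $\eta:=C\sqrt{\delta/n}\le1$. We get $d_n(2^m)\le\delta$ for $m=\lceil\log_2N_*+\eta\rceil$, and $d_n(2^m)>\delta$ for $m=\lceil\log_2N_*-\eta\rceil-1$. Monotonicity in $m$ completes the proof. \qed

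\appendix
\section{A summation identity}\label{sec:sum}

The identity used in Proposition~\ref{prop:sos} is a terminating case of Dougall's very-well-poised ${}_5F_4$ sum. We derive it from Parseval's formula for Jacobi polynomials, written in terms of derivatives as in \cite{APP}.

\begin{lemma}\label{lem:sum}
Let $j\ge1$ and $\nu=n-j\ge0$, and let $k,l\ge0$ be integers with $k+l\le\nu$. With $\kappa_b$ as in Proposition~\ref{prop:sos},
\[
\frac{(n)_{k+l}}{(n)_k(n)_l(\nu)_{k+l}}=\sum_{b=0}^{\min(k,l)}\kappa_b\frac{(\nu)_{2b}^2\,(k)_b\,(l)_b}{(\nu)_{k+b}\,(\nu)_{l+b}} .
\]
\end{lemma}

\begin{proof}
For $A,B>0$, let $w$ be the density of the $\mathrm{Beta}(A,B)$ law on $(0,1)$. Let $\E_b$ denote expectation under $\mathrm{Beta}(A+b,B+b)$. The Rodrigues polynomials
\[
\pi_b(u)=\frac{(-1)^b}{w(u)}\frac{\mathrm d^b}{\mathrm du^b}\bigl[w(u)u^b(1-u)^b\bigr]
\]
are orthogonal under $\E_0$, and $\pi_b$ has degree $b$ and leading coefficient $\rise{(A+B+b-1)}b$. For every polynomial $\phi$, integration by parts gives
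\[
\E_0[\phi\pi_b]=\mu_b\,\E_b[\phi^{(b)}],\qquad \mu_b:=\frac{\rise Ab\,\rise Bb}{\rise{(A+B)}{2b}} .
\]
In particular, $\E_0\pi_b^2=\mu_b\,b!\,\rise{(A+B+b-1)}b$. Parseval's formula for $u^k$ and $u^l$ now reads
\[
\frac{\rise A{k+l}}{\rise{(A+B)}{k+l}}
=\sum_{b=0}^{\min(k,l)}\frac{\mu_b\,(k)_b\,(l)_b}{b!\,\rise{(A+B+b-1)}b}\cdot
\frac{\rise{(A+b)}{k-b}}{\rise{(A+B+2b)}{k-b}}\cdot
\frac{\rise{(A+b)}{l-b}}{\rise{(A+B+2b)}{l-b}} .
\]
This is an identity of rational functions of $A$ and $B$. Because $k+l\le\nu$, no denominator vanishes at $A=-n$, $B=j$, where $A+B=-\nu$. At that point the left side equals $(n)_{k+l}/(\nu)_{k+l}$, and
\[
\frac{\mu_b}{b!\,\rise{(A+B+b-1)}b}=(n)_b^2\,\kappa_b,\qquad
\frac{\rise{(A+b)}{k-b}}{\rise{(A+B+2b)}{k-b}}=\frac{(n)_k\,(\nu)_{2b}}{(n)_b\,(\nu)_{k+b}} .
\]
The same formula holds with $l$ in place of $k$. Dividing by $(n)_k(n)_l$ gives the claim.
\end{proof}

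\end{document}
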